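\documentclass[12pt]{article}
\usepackage{fullpage,amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large{\bf Minimal Sand Configurations And The Complexity Of Recurrence
In Manna's Stochastic Sandpile Model}}
\\[1.5cm]
\underbar{Abstract}
\end{center}

We study the recurrent configurations of the Manna sandpile in which a
toppling site sends one particle to each of its two neighbors along a
randomly chosen axis. For a box of size $L_1\times\cdots\times L_d$, we
prove that the least number of particles in a recurrent configuration is
$\prod_i\lfloor L_i/2\rfloor+\prod_i\lfloor (L_i-1)/2\rfloor$. The case
$d=2$ was conjectured by Dhar in 1999. The minimal density is $2^{1-d}$,
and so is $1/2$ on the square lattice, where the known lower bound was
$1/3$. We also give an exact nondeterministic test for recurrence, and
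prove that deciding recurrence is NP-complete in every dimension $d\geq2$.
Hence, unless P${}={}$NP, the model has no efficient analogue of the
burning test, which settles a problem raised by Dhar and by Choure.

\medskip
\noindent PACS nos: 05.65.+b, 02.50.Ga, 02.10.Ox, 89.70.Eg

\section{Introduction}

Sandpile automata have been standard examples of self-organized
criticality since the work of Bak, Tang and Wiesenfeld \cite{btw}. When
the toppling rules are deterministic and abelian, the configurations that
survive in the steady state, called recurrent, are well understood. They
are recognized by the burning test \cite{dd90}, or by the script test when
the rules are asymmetric \cite{speer}, and for symmetric rules they
correspond to spanning trees \cite{md}. Much less is known when the
topplings are random, as in the model introduced by Manna \cite{manna}.

Dhar \cite{dhar} studied the version of Manna's model on the square lattice
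in which the two toppled particles go either to the two horizontal
neighbors or to the two vertical neighbors. He showed that it has forbidden
subconfigurations (FSC's), and left two problems about them. The first
concerns the least number $N_{min}(\ell,m)$ of particles in a recurrent
configuration of an $\ell\times m$ rectangle. He conjectured a formula
which can be written as
\beq\label{conj}
N_{min}(\ell,m)=\left\lceil \tfrac12(\ell-1)(m-1)\right\rceil .
\eeq
He proved that the right-hand side is an upper bound, and checked equality
for $\ell,m\leq4$ and for $\ell\leq2$. His best lower bound on the limiting
density was $1/3$, against the conjectured $1/2$. The second problem is to
find an exact burning test. The test he tried makes errors in both
directions.

The closest later work is that of Choure \cite{choure}, who showed how to
decide whether a stochastic sandpile has any FSC at all, and how to glue
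small FSC's into larger ones. He named a polynomial-time test for
recurrence as the main open question. We know of no improvement of the
bound $1/3$. Steady states of stochastic sandpiles were studied further in
\cite{sadhu}. For a different stochastic rule, recurrence has been
characterized by graph orientations \cite{cms}, and there are efficient
burning algorithms on special graphs \cite{sz}. For deterministic
sandpiles, recurrence is decidable in polynomial time, and is P-complete
for $d\geq3$ \cite{mn}, while finding the least number of particles in a
recurrent configuration of a general directed graph is NP-hard \cite{pp}.

Here we settle both problems, in all dimensions. We find $N_{min}$ exactly
for every box, which proves Eq.~(\ref{conj}), and we show that recognizing
recurrent configurations of a box is NP-complete for each $d\geq2$. Both
results come from one observation. Every elementary cube of the lattice can
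be charged to a particle at one of its corners, and the cubes charged to a
given particle have an edge in common.

The paper is organized as follows. Section 2 defines the model. In section
3 we run the dynamics backwards, and obtain a rule for proving that a
configuration is recurrent. In section 4 we establish the charging
argument, which gives an infinite family of FSC's. These tools are combined
in section 5 to determine $N_{min}$. In section 6 we give an exact test for
recurrence, and associate a configuration with a Boolean formula. Section 7
shows that this configuration is recurrent precisely when the formula is
satisfiable.

\section{Definition of the Model}

The sites form a box
$\Lambda=\{1,\ldots,L_1\}\times\cdots\times\{1,\ldots,L_d\}$, with
$n=L_1\cdots L_d$ sites in all. The unit vectors are $e_1,\ldots,e_d$. A
configuration $z$ assigns a height $z_u\geq0$ to each site $u$, and is
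stable if no height exceeds $1$. A toppling at $u$ along the axis $i$
lowers $z_u$ by $2$, and adds one particle at each of $u\pm e_i$. It is
legal if $z_u\geq2$. Particles sent outside $\Lambda$ are lost.

At each time step a particle is added at a random site, and legal topplings
are made until the configuration is stable. The axis is drawn independently
at each toppling. We only need that every site and every axis has nonzero
probability. The model of \cite{dhar} is the case $d=2$ with equally likely
axes.

Relaxation always ends. Imagine that a lost particle stays where it lands.
Each toppling then raises the sum of the squared distances of the particles
from the origin by $2$, and no squared distance exceeds
$D=\sum_i(L_i+1)^2$. So a configuration of $N$ particles admits at most
$ND/2$ successive legal topplings.

We use two facts from \cite{dhar}. The first is the abelian property: if
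the axes of the successive topplings at each site are fixed in advance, the
stable configuration reached after adding a given set of particles does not
depend on the order of the additions and legal topplings. The second is
that a stable configuration is recurrent if and only if it is reached with
nonzero probability from the full configuration, which has height $1$
everywhere.

It follows that {\it a stable configuration $z$ is recurrent if and only if
legal topplings, along axes of our choice, lead to $z$ from some
configuration $c$ with all $c_u\geq1$.} Indeed, in a history leading from
the full configuration to $z$, all additions may be moved to the beginning
without making any toppling illegal. Conversely, given $c$ and the
topplings, there is a nonzero probability that exactly $c_u-1$ particles
are added at each site $u$ and that the required axes are drawn. The result
is then $z$, by the abelian property.

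\section{The Reversed Dynamics}

We call the inverse of a toppling a {\it pull}. When $u$ pulls along the
axis $i$, it gains two particles, and each of the sites $u\pm e_i$ that
lies in $\Lambda$ loses one. The pull is allowed if no height becomes
negative. Allowed pulls are exactly the inverses of legal topplings. A
configuration, stable or not, will be called {\it good} if some finite
sequence of allowed pulls makes all its heights at least $1$. By section 2,
a stable configuration is recurrent if and only if it is good.

It is convenient to admit sites of infinite height, which we call {\it
saturated}. They remain saturated under pulls, and the definition of a good
configuration is unchanged. If a configuration is shown to be good by $T$
pulls, it stays good when any infinite height is replaced by a finite one
greater than $T$. This device is familiar from the theory of vector
addition systems \cite{km}, and reversed topplings that produce arbitrarily
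large heights were used in \cite{choure}. The following rule is a form of
the one-dimensional burning test.

\medskip
\noindent{\it Line rule. Let $I$ be a segment of consecutive sites along an
axis. Suppose that each of the two sites just beyond its ends is saturated
or outside $\Lambda$, and that between any two empty sites of $I$ there is
a site of height at least $2$, possibly infinite. If the configuration
obtained by saturating all of $I$ is good, then so is the original one.}
\medskip

To prove this, we first show that every site of $I$ can pull once along
$I$. Between each two consecutive empty sites, mark one site of height at
least $2$. The marked sites cut $I$ into pieces, each with at most one
empty site. In each piece, start at the empty site, or anywhere if there is
none, and let the sites pull in order outwards from there. Let the marked
sites pull last. Before its own pull, a starting site loses no particle,
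any other unmarked site loses one, and a marked site loses at most two.
After its own pull, a site has at least two particles and loses at most
two. So all these pulls are allowed. We call this sequence a {\it round}.

A round raises the heights at the ends of $I$ and leaves all other heights
unchanged. It can therefore be repeated until the end heights are as large
as we like. Hence the original configuration is good if the one with the
ends of $I$ saturated is good. The remaining segment again satisfies the
hypotheses, and the rule follows by induction on the length of $I$.

Thus, to prove that a configuration is recurrent, it suffices to saturate
the whole box by a succession of pulls and applications of the line rule.
The simplest application is to a single site whose two neighbors along some
axis are each saturated or outside $\Lambda$. We say that such a site is
{\it sandwiched}.

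\section{Forbidden Subconfigurations}

We now derive necessary conditions for recurrence. A {\it cube} is a set of
$2^d$ sites $q+\{0,1\}^d$ contained in $\Lambda$, and $q$ is its label. For
$d=2$ the cubes are the plaquettes.

Let $z$ be recurrent, and fix a sequence of allowed pulls that makes all
heights at least $1$. By appending a round on each line of $\Lambda$
parallel to $e_1$, we may assume that every site pulls at least once. Let
$t(u)$ be the time of the first pull of $u$. First pulls correspond to the
last topplings of the forward process, which are the basis of the usual
proofs that a subconfiguration is forbidden \cite{dd90,dhar}.

Consider a cube $Q$, and let $u$ be its corner with the smallest $t(u)$.
Whichever axis $u$ uses for its first pull, exactly one of its two
neighbors along that axis is a corner of $Q$. Call this neighbor $v$. At
time $t(u)$ the site $v$ has not yet pulled, and so has never gained a
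particle. The particle that it gives up to $u$ must therefore be the one it
held in $z$. We say that $v$ {\it pays for} $Q$. Since $v$ can give up its
original particle only once, the site $u$ is the same for all the cubes for
which $v$ pays. We have proved the following.

\medskip
\noindent{\it Payment rule. Every cube is paid for by one of its corners
that is occupied in $z$. All the cubes paid for by a site $v$ contain a
common edge $uv$, and in each of them $u$ is the first corner to pull.}
\medskip

This bookkeeping resembles the well-known perimeter argument of bootstrap
percolation \cite{boll}, with the number of cubes touched by sites that
have pulled taking the place of the perimeter.

Put two cubes in the same {\it class} if the components of the difference
of their labels are all even or all odd. For $d=2$ the classes are the two
colors of a checkerboard. If two cubes share an edge along the axis $i$,
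their labels agree in the $i$-th component and differ by at most $1$ in the
others. If they are also in the same class, the labels must be equal. Hence
{\it a site pays for at most one cube of each class.} For every recurrent
$z$, and every set $S$ of cubes of one class, we conclude that
\beq\label{hall}
\sum_{v\,\in\,\bigcup_{Q\in S}Q} z_v\;\geq\;|S| .
\eeq

Any pattern that violates this inequality is an FSC. For $d=2$ and $|S|=1$
we recover the empty $2\times2$ square of \cite{dhar}. For $|S|=2$ we
recover the FSC made of two plaquettes that meet at a corner and carry a
single particle \cite{dhar,choure}.

\section{Minimal Sand Configurations}

Let $N_{min}(L_1,\ldots,L_d)$ be the least number of particles in a
recurrent configuration of $\Lambda$. We show that, {\it for all $d\geq1$
and all $L_i\geq1$,}
\beq\label{main}
N_{min}(L_1,\ldots,L_d)=A_d+B_d,\qquad
A_d=\prod_{i=1}^d\left\lfloor\frac{L_i}{2}\right\rfloor,\qquad
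B_d=\prod_{i=1}^d\left\lfloor\frac{L_i-1}{2}\right\rfloor .
\eeq

For the lower bound, note that the $i$-th component of a label ranges over
$1,\ldots,L_i-1$. There are thus $A_d$ cubes whose labels have only odd
components, and $B_d$ cubes whose labels have only even components.
Together they form one class. Taking this class for $S$ in
Eq.~(\ref{hall}), we get $N_{min}\geq A_d+B_d$.

For the upper bound we extend Dhar's construction for rectangles. We show
by induction on $d$ that some stable configuration with $A_d+B_d$ particles
can be completely saturated by the line rule alone. For $d=1$ we have
$A_1+B_1=L_1-1$, and any stable configuration with one empty site will do.
For $d>1$, divide the box into layers according to the last coordinate, and
let $w$ be the configuration already constructed for
$L_1\times\cdots\times L_{d-1}$.

If $L_d$ is odd, put a copy of $w$ in each even layer and leave the odd
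layers empty. Each even layer can be saturated using segments within that
layer. All sites of the odd layers are then sandwiched. The number of
particles is $\frac12(L_d-1)(A_{d-1}+B_{d-1})=A_d+B_d$.

If $L_d$ is even, put a copy of $w$ in each of the layers
$2,4,\ldots,L_d-2$. In the layer $L_d$, occupy the $A_{d-1}$ sites whose
first $d-1$ coordinates are all even. Leave everything else empty. First
saturate the copies of $w$. Each occupied site of the layer $L_d$, together
with its neighbor in the layer $L_d-1$, is now a segment to which the line
rule applies, and we saturate it. Next take the other sites of these two
layers, in increasing order of the number of odd entries among their first
$d-1$ coordinates. Each is sandwiched along an axis on which its coordinate
is odd. Finally, the remaining odd layers are sandwiched. The number of
particles is
\beq
\left(\tfrac12L_d-1\right)(A_{d-1}+B_{d-1})+A_{d-1}=A_d+B_d .
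\eeq
This completes the proof of Eq.~(\ref{main}).

For $d=2$, the sum $A_2+B_2$ equals $\frac12(\ell-1)(m-1)$ if one of the
sides $\ell,m$ is odd, and $\frac12(\ell m-\ell-m+2)$ if both are even.
This is the conjectured formula (\ref{conj}). In any dimension, letting all
sides tend to infinity gives the minimal density
\beq
\rho_{min}=\lim\frac{N_{min}(L_1,\ldots,L_d)}{L_1\cdots L_d}=2^{1-d}.
\eeq

\section{The Complexity of Recurrence}

We now turn to the second problem, and prove that {\it for each fixed
$d\geq2$, it is NP-complete to decide whether a given stable configuration
of a box is recurrent.} The input is the list of the $n$ heights.

Membership in NP follows from an exact test: {\it a stable configuration
$z$ is recurrent if and only if at most $nD$ allowed pulls can take it to a
configuration with all heights equal to $1$ or $2$.} The condition is
clearly sufficient. For necessity, let legal topplings lead to $z$ from a
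configuration $c$ with all $c_u\geq1$. Keep the sequence of axes used at
each site, and relax $c$ in a different order, toppling at first only sites
of height $3$ or more. This keeps all heights positive, and ends in a
configuration $c'$ with heights $1$ or $2$. By the abelian property, the
rest of the relaxation leads from $c'$ to $z$. It takes at most $nD$
topplings, since $c'$ has at most $2n$ particles. Reversing them proves the
claim. As $D\leq d(n+1)^2$, the sequence of pulls is a certificate of
polynomial size.

To prove hardness we first take $d=2$. We start from planar monotone
rectilinear 3-SAT, which de Berg and Khosravi proved NP-complete
\cite{dbk}. An instance is a conjunction of clauses with at most three
literals each, the literals of a clause being all positive or all negated.
It comes with a drawing without crossings. The variables are disjoint
intervals of the $x$-axis, the positive clauses are horizontal segments
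above the axis, and the negative clauses are horizontal segments below it.
Each clause is joined to its variables by vertical segments, called {\it
legs}. The question is whether the formula is satisfiable.

We first modify the formula. Replace a variable having $j$ positive and
$j'$ negated occurrences by copies $X_1,\ldots,X_{j+j'}$, placed from left
to right. The first $j$ copies take over the positive legs, in their
original order, and the last $j'$ take over the negative legs in the same
way. For $1\leq i<j+j'$ add the linking clause $\neg X_i\vee X_{i+1}$,
drawn below the axis if $i\leq j$ and above it if $i>j$. This preserves
satisfiability. A solution of the old formula gives one of the new formula
by making all copies equal. Given a solution of the new formula, assign to
the old variable the value of $X_j$, or `false' if $j=0$. By the links, the
old literal is true whenever one of its copies used in an old clause is
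true.

In the new formula, each literal has at most one leg on each side of the
axis. Number all the new variables $k=1,\ldots,K$ from left to right, and
give the $k$-th variable the columns $l=20k$ and $r=20k+9$. Draw the legs
of its positive literal in column $l$, and those of its negated literal in
column $r$. On each side of the axis give the clauses distinct heights
$H=8,12,16,\ldots$, measured from the axis. The links come lowest, and the
old clauses follow in the order of their old heights. No leg lies between
the two legs of a link, and the old legs have kept their order on each
side. Hence the drawing has the following property.

\medskip
\noindent(P) {\it No leg of a clause lies between the outermost legs of a
lower clause on the same side. Distinct legs on the same side are at least
$9$ columns apart.}
\medskip

Choose an odd number $Y$ greater than all the heights, and consider the
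rectangle $1\leq x\leq20K+20$, $|y|\leq Y$. We define a stable
configuration $z$ on it by listing the empty sites. All other sites have
height $1$.

For each variable, the empty sites are
\beq\label{switch}
(l,0),\ (r,0);\qquad (x,\pm1)\ \ \mbox{for } l<x<r;\qquad
(l+4,\pm2),\ (l+6,\pm2).
\eeq
We call this structure a {\it switch}. The occupied sites $(l,\pm1)$ are
its left {\it tokens}, and $(r,\pm1)$ are its right tokens.

For a clause at height $H$ above the axis, let $a+1$ and $b-1$ be the
columns of its leftmost and rightmost legs. The empty sites are
\beq\label{clause}
\begin{array}{ll}
(p\pm1,y) & \mbox{for each of its leg columns } p,\mbox{ and }1\leq y\leq H-1;\\
(a,H),\ (b,H); & \\
(x,H+1) & \mbox{for } a\leq x\leq b;\\
(x,H-1) & \mbox{for } a\leq x\leq b,\mbox{ except in its leg columns.}
\end{array}
\eeq
Clauses below the axis are treated by reflection. We call the row from
$(a,H)$ to $(b,H)$ the {\it bar} of the clause, and the sites
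$(p,1),\ldots,(p,H-1)$ a leg. The foot $(p,1)$ of a leg is a token. By (P),
all sites of the legs and all interior sites of the bars are occupied. The
pieces are shown in Fig.~1. The configuration is clearly constructed in
polynomial time.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{r|cccccccccccc}
3 &0&1&0&1&1&1&1&1&1&1&1&1\\
2 &0&1&0&1&1&0&1&0&1&1&1&1\\
1 &0&{\bf 1}&0&0&0&0&0&0&0&0&{\bf 1}&1\\
0 &1&0&1&1&1&1&1&1&1&1&0&1\\
-1&1&{\bf 1}&0&0&0&0&0&0&0&0&{\bf 1}&1\\
-2&1&1&1&1&1&0&1&0&1&1&1&1\\ \hline
  & &l& & & & & & & & &r&
\end{array}
\qquad\qquad
\begin{array}{r|ccccccccccc}
H+1&1&0&0&0&0&\cdots&0&0&0&0&1\\
H  &1&0&1&1&1&\cdots&1&1&1&0&1\\
H-1&1&0&1&0&0&\cdots&0&0&1&0&1\\
H-2&1&0&1&0&1&\cdots&1&0&1&0&1\\ \hline
   & &a& & & &      & & & &b&
\end{array}
\]
\caption{Left: a switch, with its tokens in bold and a leg rising from the
upper left token. Right: the bar of a clause with two legs.}
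\end{figure}

\section{Recurrence and Satisfiability}

We show that $z$ is recurrent if and only if the formula is satisfiable.

Suppose first that $z$ is recurrent, and fix the payments as in section 4.
Call the plaquette with label $(x,y)$ black if $x+y$ is even, and white
otherwise. A {\it chain} is a sequence of plaquettes $P_1,\ldots,P_s$ of
one color, with distinct occupied sites $v_0,\ldots,v_s$, such that
$v_{i-1}$ and $v_i$ are the only occupied corners of $P_i$. If $v_0$ does
not pay for $P_1$, then $v_1$ does, and so cannot pay for $P_2$.
Continuing, $v_i$ pays for $P_i$ for every $i$. The same argument applies
from the other end.

The $18$ plaquettes of a switch between the columns $l,r$ and the rows
$-1,1$ form two chains. The black chain runs from the token $(l,1)$,
through $(l+1,0),\ldots,(r-1,0)$, to the token $(r,1)$. Its plaquettes lie
alternately above and below the axis. The white chain is its mirror image.
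We say that a token is {\it used} if it pays for the end plaquette of its
chain in the switch.

We claim that {\it in each switch, both left tokens are used or both right
tokens are used.} Assume that a left token and a right token are both
unused. They cannot belong to the same chain. In one chain, therefore,
every plaquette is paid for by its right-hand site, and in the other by its
left-hand site. So the site $(l+4,0)$ pays for a plaquette on its left, and
for a plaquette of the other color on its right. These two lie on the same
side of the axis, and by symmetry we may take them to be above it. Their
common edge joins $(l+4,0)$ to $(l+4,1)$. By the payment rule, $(l+4,1)$ is
the first corner to pull in both, and in particular
\beq\label{ord1}
t(l+4,1)<t(l+5,1).
\eeq
On the other hand, the plaquettes with labels $(l+4,1)$ and $(l+5,1)$ have
$(l+5,2)$ as their only occupied corner, so this site pays for both. Their
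common edge joins $(l+5,2)$ to $(l+5,1)$, and the payment rule gives
\beq\label{ord2}
t(l+5,1)<t(l+4,1).
\eeq
This contradiction proves the claim.

Set a variable to `true' if both right tokens of its switch are used, and
to `false' otherwise. By the claim, an unused left token implies that the
variable is true. An unused right token implies that it is false. In either
case, a leg standing on an unused token belongs to a true literal.

Now consider a clause above the axis. Each of the $b-a$ edges of its bar
borders one black plaquette. The occupied corners of these $b-a$ plaquettes
are the $b-a-1$ interior sites of the bar and the tops $(p,H-1)$ of the
legs. So the top of some leg pays for one of them. The black plaquettes
bordering the edges of this leg form a chain from $(p,H-1)$ to $(p,1)$, and
the top cannot also pay for a plaquette of this chain. Hence the foot
$(p,1)$ pays for a black plaquette of the leg. It then cannot pay for a
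black plaquette of the switch, and is unused. The clause is therefore
satisfied. The same argument with white plaquettes applies below the axis.
Thus the formula is satisfiable.

Conversely, suppose that a satisfying assignment is given. We saturate the
whole rectangle, starting with row $0$. In each switch, let $(r,0)$ pull
vertically if the variable is true, and let $(l,0)$ do so if it is false.
This empties two tokens, but leaves the legs of all true literals intact.
Let $(l+12,0)$ also pull vertically, which raises its height to $3$. Row
$0$ now has one empty site in each switch, and a site of height $3$ between
consecutive switches. We saturate it by the line rule.

For the other rows we use the following pair of pulls. Suppose that
$(x,y+2)$ is saturated or outside the rectangle, and that $(x,y)$ and
$(x,y-1)$ are occupied. Let $(x,y+1)$ pull vertically, and then let $(x,y)$
pull vertically. Both pulls are allowed, and $(x,y)$ ends with height at
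least $2$. The only site below row $y$ that changes is $(x,y-1)$. We call
this {\it lifting $(x,y)$ from above}. Lifting from below is its mirror
image.

Treat the even rows $y=Y-1,Y-3,\ldots,4$ in this order. When we come to row
$y$, row $y+2$ is saturated or outside the rectangle, and the legs of all
upper clauses higher than $y$ are saturated. All lifts at this stage are
made in columns of the form $l+2$ or $r+2$, so they do not disturb the leg
columns. Each row is treated in three steps.

(i) If there is a clause at height $H=y$, choose one of its true literals,
with leg column $p$. The segment from $(p,1)$ to $(p,H+1)$ lies between row
$0$ and row $H+2$, and its only empty site is $(p,H+1)$. Saturate it.

(ii) The empty sites of row $y$ now come in pairs, which by (P) do not
overlap or nest. They are the two neighbors of each leg that crosses the
row, and the two ends of the bar if there is one. Each pair encloses a
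saturated site. The right member of a pair lies in a column $p+1$, where
$p$ is either a crossing leg or the last leg of the bar. By (P), the column
$p+2$ lies outside the interval $[a,b]$ of every clause of height at most
$y$. So $(p+2,y)$ and $(p+2,y-1)$ are occupied, and we lift $(p+2,y)$ from
above. After this has been done for every pair, the line rule saturates row
$y$.

(iii) If there is a clause at height $y$, each of its remaining legs now
lies between two saturated rows, and has no empty site except possibly its
foot. Saturate these legs.

We next treat row $2$. Its empty sites lie in columns $l+i$ with $i$ among
$-1,1,4,6,8,10$. The sites with $i=-1,1$ are empty only if there is a leg
in column $l$, and those with $i=8,10$ only if there is a leg in column
$r$. All these legs are saturated by now. For $i=3,5,7,12$, the sites
$(l+i,2)$ and $(l+i,3)$ are still occupied, and we lift $(l+i,2)$ from
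below, using the saturated row $0$. Any two empty sites of row $2$ are then
separated by a site of height at least $2$, and the line rule saturates the
row.

The even rows below the axis are saturated in the same way, after which
every site of an odd row is sandwiched. Hence $z$ is recurrent. This
completes the proof for $d=2$.

For $d>2$, take the product of the rectangle with $\{-1,0,1\}^{d-2}$. Put
$z$ in the central plane, where the extra coordinates vanish, and leave all
other sites empty. If the formula is satisfiable, the central plane can be
saturated as above. The other sites are then sandwiched, in increasing
order of their number of nonzero extra coordinates.

For the converse, associate with the plaquette $P$ of label $(x,y)$ the
cube
\beq
Q(P)=\left\{\begin{array}{ll}
P\times\{0,1\}^{d-2} & \mbox{if $x$ is even,}\\
P\times\{-1,0\}^{d-2} & \mbox{if $x$ is odd.}
\end{array}\right.
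\eeq
The occupied corners of $Q(P)$ are those of $P$. The cubes associated with
plaquettes of one color belong to one class. Also, if $P$ and $P'$ are
horizontally adjacent, then $Q(P)$ and $Q(P')$ meet only in the common edge
of $P$ and $P'$. The first two facts are all that the counting arguments
used, and the third gives Eqs.~(\ref{ord1}) and (\ref{ord2}). So the proof
that recurrence implies satisfiability holds with $Q(P)$ in place of $P$.
This establishes NP-completeness for every $d\geq2$.

It follows that no modification of the burning test that runs in polynomial
time can be exact, unless P${}={}$NP. Moreover, unless NP${}={}$coNP, no
family of FSC's whose members can be certified in polynomial time, such as
the family given by Eq.~(\ref{hall}), accounts for all transient
configurations.

The configurations used in the reduction are far from minimal. For $d=2$
and $(\ell-1)(m-1)$ even, Eq.~(\ref{conj}) shows that in a recurrent
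configuration with $N_{min}$ particles, every particle pays for exactly two
plaquettes. The payments then form a domino tiling of the
$(\ell-1)\times(m-1)$ array of plaquettes. We do not know whether this
structure allows the minimal configurations to be recognized in polynomial
time.

\end{document}
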